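\documentclass[aps,prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\allowdisplaybreaks
\newcommand{\D}{{\cal D}}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Decoupling limits and throat geometries of the non-susy D3 brane at arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nayek and Roy obtained a decoupling limit for the non-susy D3 brane with large RR charge and left the
chargeless case open, while other authors have argued that a chargeless brane cannot decouple at all.
We answer this question for gravitons polarized along the brane. We measure decoupling by the longest time
a graviton can stay near the brane, in units of the light travel time. For this quantity we prove upper and
lower bounds of the same form, uniform in the charge, the dilaton parameter $\delta$ and the partial wave
$\ell$. At bounded $\ell$, large charge is necessary as well as sufficient, and the throat is the
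Constable-Myers geometry. When $\ell$ is scaled with $\alpha'$ there is a second low energy limit, which
exists at every fixed charge, including zero, if $|\delta|<3/2$. Its throat is a Kasner geometry with a
discrete spectrum at each non-zero transverse momentum. For $|\delta|>3/2$ we find the exact critical charge
below which no scaling leads to decoupling.
\end{abstract}

\maketitle

The derivation of the AdS/CFT correspondence \cite{Mal} rests on a property of the BPS D3 brane geometry.
In a suitable low energy limit the excitations near the brane keep a finite energy but can no longer escape,
so that the throat becomes a closed system. Anyone who hopes to describe non-supersymmetric field theories
in the same way must first know which non-supersymmetric branes share this property. The simplest
candidates are the Poincar\'e invariant non-susy D3 branes of type IIB supergravity \cite{ZZ}. They have a
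length scale $\rho_0$, a dilaton parameter $\delta$ and an RR charge $Q$, which may vanish.

For large charge a limit is known. Nayek and Roy \cite{NR} gave an $\alpha'\to0$ scaling and identified its
throat with the solution of Constable and Myers \cite{CM}, who had also obtained it by scaling an
asymptotically flat brane. Later holographic applications use this throat or its black version
\cite{Appl}. For small or zero charge there are two opposing claims. The s-wave potential of a chargeless
brane has a barrier at low frequency, and this was taken in \cite{NR15} as evidence of decoupling. The
corresponding limit was not found, and is stated as an open problem in \cite{NR} (see also \cite{Evid}).
On the other side, Brax, Mandal and Oz \cite{BMO} and Gl\"uck and Oz \cite{GO} argued that chargeless
solutions have no decoupling limit.

In this Letter we treat all charges and all partial waves together. We define a dimensionless dwell time
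$\D_\ell$ for gravitons with angular momentum $\ell$ on $S^5$, and we determine its size throughout the
parameter space in eq.~\eqref{main}. This gives a converse of the result of \cite{NR}: at bounded $\ell$,
decoupling occurs if and only if $Q/\rho_0^4\to\infty$. It also shows that at fixed charge decoupling can
still occur through $\ell\to\infty$, and we find the curve \eqref{sigmac} separating the branes for which it
does from those for which it does not. Finally we give the new $\alpha'\to0$ limit \eqref{newlimit} and its
throat \eqref{kasner}, and show that the normal modes of both throats become stationary states of the full
geometry. In particular, the chargeless brane has a decoupling limit for $|\delta|<3/2$ and none for
$|\delta|>3/2$. All these statements refer to linearized gravitons of finite energy polarized along the brane.

\medskip
{\em Non-susy D$3$ brane} -- In the string frame the solution of \cite{NR} can be written as
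\begin{align}
ds^2&=F^{-\frac12}G^{\frac{\delta}{4}}\,(-dt^2+d\vec x^{\,2})
+F^{\frac12}G^{\frac{1+\delta}{4}}\Big(\frac{d\rho^2}{G}+\rho^2d\Omega_5^2\Big),\nonumber\\
e^{2\phi}&=g_s^2G^{\delta},\qquad F_{[5]}=\tfrac{1}{\sqrt2}(1+*)\,Q\,{\rm Vol}(\Omega_5),\label{brane}
\end{align}
where
\begin{equation}
G=1+\frac{\rho_0^4}{\rho^4}\equiv e^{2y},\qquad
F=\cosh\alpha y+\sigma\,\frac{\sinh\alpha y}{\alpha},\qquad
\alpha^2+\delta^2=\frac52,\qquad Q=2\rho_0^4\sqrt{\sigma^2-\alpha^2}.
\end{equation}
We have traded the parameter $\theta$ of \cite{NR} for $\sigma=\alpha\cosh2\theta$. We take
$0\le\alpha\le\sqrt{5/2}$, $\sigma\ge\alpha$ and, as in \cite{NR}, $\delta\le0$. At $\alpha=0$ we read
$F=1+\sigma y$. The chargeless brane is $\sigma=\alpha$, and $\alpha>1/2$ is the same as $|\delta|<3/2$.

A transverse traceless graviton polarized along the brane obeys the massless scalar equation of the
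Einstein frame metric \cite{BE} (for $\ell=0$ see also \cite{NR15}). For a mode $\Phi(\rho)e^{-imt}$ in the
$\ell$-th harmonic, at rest along the brane, this is
\begin{equation}
\partial_\rho(\rho^5G\,\partial_\rho\Phi)+\big[m^2\rho^5FG^{\frac14}-\ell(\ell+4)\rho^3\big]\Phi=0 .
\end{equation}
We set $\rho_0=1$ until we discuss the throats, and we define $\xi=\ln\rho$, $w=1/G$ and $\nu=\ell+2\ge2$.
A prime denotes $d/d\xi$, so that $w'=4w(1-w)$ and $y'=-2(1-w)$. Then $\chi=(1+\rho^4)^{1/2}\Phi$ satisfies
\begin{equation}\label{wave}
\chi''+(m^2b^2-\kappa^2)\chi=0,\qquad b^2=\rho^2FG^{-\frac34},\qquad \kappa^2=\nu^2w+4w(1-w).
\end{equation}
Note that $\nu^2w\le\kappa^2\le2\nu^2w$.

We will need a few properties of $b$. Below, $c$ and $C$ are positive constants which may change from line
to line, and $f\asymp g$ means $cg\le f\le Cg$. Unless we say otherwise they are pure numbers, independent of
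$\alpha$, $\sigma$, $\ell$ and $m$. Put $h=(1-w)\,\partial_y\ln F$. Since $\partial_y^2F=\alpha^2F$,
\begin{equation}\label{beta}
\beta\equiv(\ln b)'=\tfrac12(5-3w)-h,\qquad h'=2h^2-4wh-2\alpha^2(1-w)^2 .
\end{equation}
From $0\le\partial_y\ln F\le\alpha\coth\alpha y\le2\coth2y$ we get $0\le h\le2(1+w^2)/(1+w)\le2$. The resulting
lower bound on $\beta$ is concave in $w$, and equals $1/2$ at $w=0$ and $1/12$ at $w=1/2$. Therefore
\begin{equation}\label{b1}
|\beta|,\ |\beta'|,\ |\beta''|\le C\ \ \text{everywhere},\qquad \beta\ge\tfrac1{12}\ \ \text{for }\rho\le1 .
\end{equation}
Next define
\begin{equation}
S=1+\sigma,\qquad \gamma=\max(\alpha-\tfrac12,\,0)<1.1 .
\end{equation}
For $\rho\ge1$ we have $y\asymp\rho^{-4}$. For $\rho\le1$ we have $e^y\asymp\rho^{-2}$ and
$cSe^{\alpha y}\le F\le Se^{(\gamma+1/2)y}$, where the upper bound uses that $F$ increases with $\alpha$ at
fixed $\sigma$. Hence
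\begin{equation}\label{b2}
b^2\asymp\rho^2+S\rho^{-2}\ \ (\rho\ge1),\qquad
cS\rho^{5-2\alpha}\le b^2\le CS\rho^{4-2\gamma}\ \ (\rho\le1).
\end{equation}

At the naked singularity, $\xi\to-\infty$, both $b$ and $\kappa$ vanish exponentially. So a solution of
\eqref{wave} either tends to a constant or grows linearly in $\xi$. The second kind has infinite energy and
we discard it, as in \cite{IH}. We call the first kind regular. This boundary condition defines the
non-negative self-adjoint (Friedrichs) operator $H=b^{-2}(-\partial_\xi^2+\kappa^2)$ on $L^2(b^2d\xi)$.

\medskip
{\em Decoupling criterion} -- A barrier against very long waves is not by itself a sign of a decoupled
throat, because any small object has one. There must also be states behind the barrier which cannot get
out. We therefore ask how long a graviton can remain near the brane.

The light travel time from the singularity is $z=\int_{-\infty}^\xi b\,d\xi$, and $\psi=b^{1/2}\chi$ obeys
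\begin{equation}\label{schr}
\psi_{zz}+(m^2-V)\psi=0,\qquad V=b^{-2}\big(\kappa^2+\tfrac12\beta'-\tfrac14\beta^2\big).
\end{equation}
At large $z$ we have $V=O(z^{-2})$. We normalize the regular solution $\psi_m$, $m>0$, so that it approaches
$\sqrt2\sin(mz+\text{const})$, and we define
\begin{equation}\label{Ddef}
\D_\ell(\alpha,\sigma)=\sup_{m>0}\ \sup_{z_*>0}\ \frac1{z_*}\int_0^{z_*}\psi_m^2\,dz .
\end{equation}
Taking $z_*\to\infty$ shows that $\D_\ell\ge1$.

The meaning of $\D_\ell$ follows from the standard relation between dwell times and stationary states
\cite{Dwell}. The regular solution with $m=0$ is increasing and so is not normalizable. Since $V$ is integrable
at infinity, $H$ then has purely absolutely continuous spectrum \cite{Weid}. Every unit positive frequency
packet has the form $f(z,t)=\pi^{-1/2}\int_0^\infty\hat f(m)\psi_m(z)e^{-imt}dm$ with $\int|\hat f|^2dm=1$.
Plancherel's theorem in $t$ gives
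\begin{equation}\label{dwell}
\int_{-\infty}^{\infty}dt\int_0^{z_*}|f|^2dz=2\int_0^\infty dm\,|\hat f(m)|^2\int_0^{z_*}\psi_m^2\,dz .
\end{equation}
Thus $\D_\ell$ is the supremum, over all packets and all regions $z<z_*$, of the time spent in the region
divided by the round trip time $2z_*$ of light.

We say that gravitons {\em decouple} along a sequence of values of $(\alpha,\sigma,\ell)$ if $\D_\ell\to\infty$.
Note that $\D_\ell$ does not depend on $\rho_0$, $\alpha'$ or $g_s$, and that it has already been maximized
over the frequency and the size of the region. An upper bound on it therefore excludes every scaling of
these quantities at once.

Two estimates will be used repeatedly. The first follows from the spectral theorem and the inequality
$(\sqrt\lambda-m)^2\le|\lambda-m^2|$ for $\lambda\ge0$. For a unit vector $f$ in the domain of $H$,
\begin{equation}\label{quasi}
\big\|e^{-it\sqrt H}f-e^{-imt}f\big\|\le|t|\,\big\|(H-m^2)f\big\|^{1/2}.
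\end{equation}

The second is a bound of Liouville-Green type \cite{Olver} which remains valid at turning points. For the
normalized regular solution define
\begin{equation}
K^2=m^2b^2+\nu^2w,\qquad N=K\chi^2+\frac1K\Big(\chi'+\frac{K'}{2K}\chi\Big)^2,\qquad
I(\xi_1,\xi_2)=\int_{\xi_1}^{\xi_2}\frac{2\nu^2w}{K}\,d\xi .
\end{equation}
Clearly $m\psi^2\le N$ and $N(\infty)=2m$. We claim that for $\xi_1\le\xi_2\le\infty$,
\begin{align}
|\ln N(\xi_1)-\ln N(\xi_2)|&\le I(\xi_1,\xi_2)+C &&\text{if }K(\xi_1)\ge\tfrac1{20},\label{N1}\\
m\,\psi^2(\xi_1)&\le C\,N(\xi_2)\,e^{I(\xi_1,\xi_2)} &&\text{if }K(\xi_2)\ge\tfrac1{20}.\label{N2}
\end{align}
To see this put $\tilde\chi=K^{1/2}\chi$ and $d\eta=Kd\xi$. Then $N=\tilde\chi^2+\tilde\chi_\eta^2$, and
\eqref{wave} becomes
\begin{equation}
\tilde\chi_{\eta\eta}+\tilde\chi=\frac1K\Big(\frac{2\nu^2w}{K}+r\Big)\tilde\chi,\qquad
r=\frac{4w(1-w)}{K}-K^{-\frac12}\big(K^{-\frac12}\big)'' .
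\end{equation}
It follows that $|(\ln N)'|\le2\nu^2w/K+|r|$. With $p=m^2b^2/K^2$ we have
$(\ln K)'=p\beta+2(1-p)(1-w)$ and $|p'|\le Cp$. So \eqref{b1} gives $|r|\le C(p+1-w)/K$.

For $\xi\ge0$ we have $K>1$, and so $|r|\le C\rho^{-4}+C\min\{m^2b^2,(mb)^{-1}\}$. By \eqref{b2}, $b$ is comparable
to a multiple of $e^{-\xi}$ for $1\le\rho\le S^{1/4}$ and to $e^{\xi}$ beyond, so $\int_0^\infty|r|d\xi\le C$.
For $\xi\le0$ we have $(\ln K)'\ge1/12$. Hence there is a unique $\xi_0<0$ with $K(\xi_0)=1/20$, and
$\int_{\xi_0}^0|r|d\xi\le C$. This proves \eqref{N1}, and also \eqref{N2} when $\xi_1\ge\xi_0$.

For $\xi\le\xi_0$ we use $|\chi''|\le2K^2|\chi|$ and $\int_{-\infty}^{\xi_0}2K^2(\xi_0-\xi)d\xi\le72/400$.
Integrating twice from $-\infty$ gives $1/2\le\chi/\chi(-\infty)\le3/2$. Since $b$ is increasing there,
$\psi^2(\xi)\le9\psi^2(\xi_0)$, which completes the proof of \eqref{N2}.

The integrand of $I$ is at most $2\nu\rho^2$, and for $\rho\ge1$ it is at most $2\nu\min\{1,C\nu/(m\rho)\}$. Writing
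$\ln_+=\max(\ln,0)$, we obtain
\begin{equation}\label{Ibound}
I(-\infty,\xi)\le\nu\rho^2\ \ (\rho\le1),\qquad
I(\xi,\infty)\le2\nu\ln_+\frac{\nu}{m\rho}+C\nu\ \ (\rho\ge1).
\end{equation}

\medskip
{\em Decoupling limits} -- Our main result is that there are pure numbers $c,C>0$ such that, for every
$\alpha$, $\sigma$ and $\ell$,
\begin{equation}\label{main}
(cX)^{\ell+2}\ \le\ \D_\ell\ \le\ (CX)^{\ell+2},\qquad
X=S\nu^\gamma=(1+\sigma)\,(\ell+2)^{\max(\alpha-\frac12,\,0)} .
\end{equation}

We begin with the upper bound, which we prove for $\psi_m^2$ at every point. Let $m_*=a\nu X^{-1/2}$, with a
small number $a$ to be fixed in a moment. For $m\ge m_*$, eqs.~\eqref{N2} and \eqref{Ibound} give at once
\begin{equation}
\psi^2\le C\exp\big[2\nu\ln_+(\nu/m)+C\nu\big]\le(CX)^\nu .
\end{equation}

For $m\le m_*$ we show that the wave has no node behind the barrier. Rescale $\chi$ temporarily so that
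$\chi(-\infty)=1$, and put $v=\nu\rho^2$. For $\rho\le1$, eq.~\eqref{b2} gives
\begin{equation}
m^2b^2\le Ca^2v^{2-\gamma},\qquad \tfrac12v^2\le\kappa^2\le2v^2 .
\end{equation}
On $v\le1$ Gronwall's inequality gives $|\chi|\le C$. As long as $\chi\ge0$ we have
$\chi''\ge-Ca^2v^{2-\gamma}$, so for small $a$ we get $\chi\ge1-Ca^2\ge1/2$ on this whole range. Integrating
\eqref{wave} once, with $d\xi=dv/2v$, then gives $\chi'\ge\frac1{16}-Ca^2>0$ at $v=1$.

Now let $\rho_{\rm out}=a_0\nu/m$. If $a\le a_0$ and both are small enough, then $m^2b^2\le\kappa^2$ from $v=1$ up to
$\rho_{\rm out}$. For $\rho\le1$ this is clear from the last display. For $1\le\rho\le\rho_{\rm out}$ it follows from
$m^2b^2\le C(a_0^2+a^2)\nu^2$ and $\kappa^2\ge\nu^2/2$. We fix such $a$ and $a_0$. Then $\chi$ is convex and
increasing on this range. Since $\rho_{\rm out}\ge X^{1/2}$, we have shown that
\begin{equation}\label{nonode}
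m\le m_*\quad\Longrightarrow\quad\chi\ \text{has no zero in }\rho\le X^{1/2}.
\end{equation}
We have also shown that $\chi\le C\chi(\rho_{\rm out})$ for $\rho\le\rho_{\rm out}$. On the same range
$b\le Cb(\rho_{\rm out})$, by \eqref{b2} and $\rho_{\rm out}\ge S^{1/2}$. So $\psi^2\le C\psi^2(\rho_{\rm out})$ there. For
$\rho\ge\rho_{\rm out}$, eqs.~\eqref{N2} and \eqref{Ibound} give $\psi^2\le e^{C\nu}$. As $X\ge1$, the upper bound in
\eqref{main} is proved.

For the lower bound we may assume that $X$ exceeds a large pure number, because $\D_\ell\ge1$. Impose a
Dirichlet condition at $\rho_D=a_1X^{1/2}>1$, where $a_1\le1$ will be fixed below. The resulting problem has
discrete spectrum, since the singular end is of limit circle type \cite{Weid}. Let $m^2$ be its lowest
eigenvalue. The regular solution with this $m$ can be taken positive for $\rho<\rho_D$, and it vanishes at
$\rho_D$.

We bound $m^2$ by the Rayleigh quotient $\int(f'^2+\kappa^2f^2)d\xi/\int b^2f^2d\xi$ of a fixed bump $f$ of unit
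width in $\xi$. If $\gamma=0$ we place it just below $\rho=1$, where the quotient is at most $C\nu^2/S$. If
$\gamma>0$ we place it just below $v=1$, where the quotient is at most $C/(S\nu^{\gamma-2})$. Together with
\eqref{nonode} this gives
\begin{equation}\label{mass}
a\nu X^{-1/2}<m\le C\nu X^{-1/2},
\end{equation}
with $C$ independent of $a_1$. For $\rho\ge1$ it follows that
\begin{equation}
\kappa^2-m^2b^2\ge\nu^2(1-\Delta),\qquad \Delta=C\big(\rho^{-2}+\rho^2/X\big).
\end{equation}
Choose pure numbers $\xi_{\rm in}\ge0$ and $a_1$ such that $\Delta\le1$ on $[\xi_{\rm in},\xi_D]$. Then
$\int\Delta\,d\xi\le C$ over this interval, and for large $X$ its length exceeds $2$.

On this interval $\chi$ is convex and decreasing. The function $W=\nu\chi-\chi'\ge\nu\chi$ satisfies
\begin{equation}\label{Wineq}
W'\le-\nu W+\nu^2\Delta\,\chi\le-\nu(1-\Delta)W .
\end{equation}
Integrating backwards from $\xi_D$ gives $W(\xi_{\rm in}+2)\ge(cX)^{\nu/2}|\chi'(\xi_D)|$. By convexity,
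$\chi\ge W(\xi_{\rm in}+2)/\nu$ on $[\xi_{\rm in},\xi_{\rm in}+1]$. At the other end, eqs.~\eqref{N1}, \eqref{Ibound} and
\eqref{mass} give
\begin{equation}
\chi'(\xi_D)^2=K(\xi_D)N(\xi_D)\ge m\,e^{-C\nu}.
\end{equation}
Finally take $z_*=z(\xi_{\rm in}+1)$. By \eqref{b2}, $z_*\le CS^{1/2}$, and $b^2\ge cS$ on $[\xi_{\rm in},\xi_{\rm in}+1]$.
Absorbing $\nu^{-2}e^{-C\nu}$ into $c^\nu$, we find
\begin{equation}
\D_\ell\ \ge\ \frac1{z_*}\int_{\xi_{\rm in}}^{\xi_{\rm in}+1}b^2\chi^2d\xi\ \ge\ mS^{1/2}(cX)^\nu .
\end{equation}
Since $mS^{1/2}\ge a\nu^{1-\gamma/2}\ge a$, this completes the proof of \eqref{main}.

Let us compare \eqref{main} with earlier work. At bounded $\ell$ it says that $\D_\ell$ is comparable to
$(1+Q/\rho_0^4)^{\ell+2}$. So decoupling occurs if and only if $Q/\rho_0^4\to\infty$, however the other parameters
are scaled. At large charge the exponent agrees with the tunnelling probability $(mR)^{4\ell+8}$ of the BPS
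throat \cite{Kleb}, with $R^4\sim\sigma$ and $m\sim\sigma^{-1/2}$. That probability was used in \cite{HHN} to
estimate glueball lifetimes in a throat cut off by hand.

At zero charge $\D_0$ is bounded by a pure number. The s-wave barrier found in \cite{NR15} therefore has no
long-lived graviton behind it, and at bounded $\ell$ the conclusion of \cite{BMO,GO} is correct. However,
\eqref{main} also shows that at any fixed charge, zero included,
\begin{equation}\label{superexp}
\ln\D_\ell=\big(\alpha-\tfrac12\big)\,\ell\ln\ell+O(\ell)\qquad(\alpha>\tfrac12,\ \ \ell\to\infty).
\end{equation}
This is the origin of the second decoupling limit.

\medskip
{\em Critical charge} -- For $\alpha\le1/2$ and moderate charge, \eqref{main} does not decide what happens as
$\ell\to\infty$. Here there is a sharp transition. For $0<\alpha<1/2$ define
\begin{equation}\label{sigmac}
\sigma_c(\alpha)=\alpha\coth\big[\artanh(2\alpha\tau)-\alpha\artanh\tau\big],\qquad \tau=(2-4\alpha^2)^{-1/2}.
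\end{equation}
Its limiting values are $\sigma_c(0)=[\sqrt2-\ln(1+\sqrt2)]^{-1}$ and $\sigma_c(1/2)=1/2$. We will show that for
fixed $\alpha\le1/2$ and fixed $\sigma$,
\begin{align}
\sigma<\sigma_c(\alpha)&\quad\Longrightarrow\quad\sup_\ell\D_\ell<\infty,\label{sub}\\
\sigma>\sigma_c(\alpha)&\quad\Longrightarrow\quad\ln\D_\ell\asymp\ell\ \ \text{as }\ell\to\infty.\label{super}
\end{align}
Since $\sigma_c(\alpha)>\alpha$ for $\alpha<1/2$, the chargeless brane with $|\delta|>3/2$ falls under \eqref{sub} and
has no decoupling limit. In this section constants may depend on $\alpha$ and $\sigma$, but not on $\ell$ or $m$.

The curve \eqref{sigmac} comes from the potential for null geodesics, $U=w/b^2=(2\sinh y)^{1/2}/F$. For
$\alpha>0$ write $\sigma=\alpha\coth y_0$, with $y_0=\infty$ at zero charge. Then
\begin{equation}
\partial_y\ln U=\tfrac12\coth y-\alpha\coth(\alpha y+y_0),
\end{equation}
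which has the sign of $y_0-[\artanh(2\alpha\tanh y)-\alpha y]$. For $\alpha<1/2$ the bracket has its maximum at
$\tanh y=\tau$. For $\alpha=1/2$ it equals $y/2$. For $\alpha=0$ the sign is that of $\sigma^{-1}-[2\tanh y-y]$.
In all cases, $U'<0$ everywhere if $\sigma<\sigma_c$, while $U'>0$ somewhere if $\sigma>\sigma_c$.

Suppose first that $\sigma>\sigma_c$. We use the usual quasimode construction for stable trapping \cite{Keir}.
There are a number $U_0$ and a compact interval $J$ such that $U>U_0$ on $J$, while $U<U_0$ at some point to
the left of $J$. Impose a Dirichlet condition at the right end of $J$. A fixed bump near that point shows
that the lowest eigenvalue obeys $m^2\le\nu^2U_0$ for large $\nu$. The positive eigenfunction then satisfies
$\chi''\ge c_1^2\nu^2\chi$ on $J$, for some $c_1>0$, and is decreasing there.

As in \eqref{Wineq}, $W=c_1\nu\chi-\chi'$ obeys $W'\le-c_1\nu W$. By convexity, $\chi$ on the first quarter of $J$
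is at least $c/\nu$ times the value of $W$ at the midpoint. So $\chi$ and $\chi'$ on the last quarter are
smaller than $\chi$ on the first by a factor $e^{-c\nu}$. Cutting $\chi$ off smoothly in the last quarter and
normalizing gives a unit vector $f$ with $\|(H-m^2)f\|\le e^{-c\nu}$. By \eqref{quasi}, this packet keeps at least
a quarter of its weight in a fixed region for an exponentially long time. Then \eqref{dwell} gives
$\D_\ell\ge e^{c\nu}$. With the upper bound in \eqref{main} this proves \eqref{super}.

Now suppose that $\sigma<\sigma_c$, so that $\alpha<1/2$. By \eqref{main} we need only consider large $\nu$. The function
$-(\ln U)'=1+w-2h$ is positive and tends to $1-2\alpha$ and $2$ at the two ends, so it is bounded below by a
positive constant. Also $z\asymp b$, because $\beta$ tends to $5/2-\alpha$ and $1$ at the two ends.

By \eqref{b1}, $V=\nu^2U+O(b^{-2})$ and $V'=\nu^2U'+O(b^{-2})$. Fix a large constant $B$ and define $\xi_B$ by
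$\nu^2w=B$. Then
\begin{equation}\label{repulsive}
V\asymp\nu^2U,\qquad -V'\ge cV\qquad(\xi\ge\xi_B).
\end{equation}
As $\nu\to\infty$ we have $\xi_B\to-\infty$, where $\beta'\to0$ by \eqref{beta}. So for large $\nu$, \eqref{schr} gives
$V<\kappa^2/b^2$ at $\xi_B$. We now use a monotone quantity of Morawetz type \cite{Mor},
\begin{equation}
E=\psi_z^2+(m^2-V)\psi^2,\qquad E(\infty)=2m^2,\qquad E'=-V'\psi^2\ge cV\psi^2\quad(\xi\ge\xi_B).
\end{equation}

We claim that $E(\xi_B+T)\ge0$ for a constant $T$. If $m^2\ge V$ somewhere in $[\xi_B,\xi_B+T]$, this follows from
the monotonicity of $E$. Otherwise $m^2<V<\kappa^2/b^2$ at $\xi_B$. The function $\kappa^2/b^2=U[\nu^2+4(1-w)]$ is
decreasing, so $m^2b^2<\kappa^2$ for all $\xi\le\xi_B$. With a suitable overall sign the regular solution
therefore has $\chi>0$ and $\chi'\ge0$ there. At $\xi_B$ this gives $\psi_z\ge\beta\psi/2b\ge c\psi/z$.

On $[\xi_B,\xi_B+T]$ the function $\psi$ is convex in $z$, so $\psi\ge c\,\psi_Bz/z_B$, where the subscript denotes
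the value at $\xi_B$. Using \eqref{repulsive}, $z\asymp b$ and the monotonicity of $w$, we get
$V\psi^2\ge cV_B\psi_B^2$ on this interval, with $c$ independent of $T$. Hence
$E(\xi_B+T)\ge(cT-1)V_B\psi_B^2$, and $T=1/c$ proves the claim.

With $\xi_T=\xi_B+T$ we conclude that
\begin{equation}\label{moraw}
\int_{\xi_T}^\infty V\psi^2d\xi\le Cm^2,\qquad
\psi_z^2+(m^2+V)\psi^2\le2m^2+2V\psi^2\quad(\xi\ge\xi_T).
\end{equation}
Since $dz=b\,d\xi$ and $b\le Cz_*$ for $z\le z_*$, the range $\xi\ge\xi_T$ contributes at most $Cz_*$ to the
integral in \eqref{Ddef}.

It remains to treat $\xi\le\xi_T$. By \eqref{moraw} there is a point $\xi_2\in[\xi_T,\xi_T+1]$ where
$\psi_z^2+(m^2+V)\psi^2\le Cm^2$. At this point $K\ge1$ and $\nu\rho^2\le C$. Using $\chi'=b^{1/2}\psi_z-\beta\chi/2$ and
$K\ge mb$, we find there
\begin{equation}
N\le\frac{C}{K}\big(\chi'^2+K^2\chi^2\big)\le\frac{Cb}{K}\big[\psi_z^2+(m^2+V)\psi^2\big]\le Cm .
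\end{equation}
Then \eqref{N2} and \eqref{Ibound} give $\psi^2\le C$ for all $\xi\le\xi_2$. This proves \eqref{sub}.

We remark that the threshold $\alpha=1/2$ at zero charge has a four-dimensional counterpart. The
Janis-Newman-Winicour singularity has a photon sphere only in part of its parameter range, and wave echoes
have been found there \cite{JNW}.

\medskip
{\em Throat geometry} -- We now restore $\rho_0$. Consider first any decoupling sequence with bounded $\ell$.
By \eqref{main} it has $\sigma\to\infty$, and along a subsequence $\alpha$ converges. At fixed $\rho/\rho_0$ we then
have $F/\sigma\to\sinh(\alpha y)/\alpha$. Measuring $(t,\vec x)$ in units of $\sigma^{1/2}\rho_0$, the metric
$ds^2/(\sigma^{1/2}\rho_0^2)$ tends to the throat of \cite{NR}. This is the Constable-Myers solution, including its
endpoint $\alpha=0$, where $F/\sigma\to y$. The scaling of \cite{NR}, in which $\rho_0\propto\alpha'$ and
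$\sigma\propto\alpha'^{-2}$, is the one that keeps the time unit $\sigma^{1/2}\rho_0$ and $ds^2/\alpha'$ finite.

Now fix $\alpha>1/2$ and any finite $\theta$, for example $\theta=0$. The trial function that led to \eqref{mass}
sits at $\rho/\rho_0\sim\nu^{-1/2}$, which tells us where to look. With a fixed energy $\mu$ and fixed positive
numbers $\Lambda$ and $k$, we take $\epsilon\to0$ in
\begin{equation}\label{newlimit}
\alpha'=\frac{\epsilon^{\alpha-\delta}}{\mu^2\cosh\theta},\qquad
\rho_0=\frac{\Lambda\,\epsilon^{\alpha-\frac52}}{\mu\cosh\theta},\qquad
\rho=\epsilon\rho_0u,\qquad \ell+2=\frac{k}{\epsilon^2}.
\end{equation}
The coordinates $u$, $t$ and $\vec x$ are held fixed. Since $\alpha-\delta>0$, this sends $\alpha'\to0$ at fixed
energy, as a low energy limit should. Unlike in \cite{NR}, $\rho_0$ grows.

Near a point of $S^5$ we use normal coordinates $\epsilon^2\zeta^a$, $a=1,\dots,5$, so that
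$\epsilon^{-4}d\Omega_5^2\to d\vec\zeta^{\,2}$ and $k$ is the magnitude of the momentum along $\vec\zeta$. Up to factors
tending to one, $G=(\epsilon u)^{-4}$ and $F=(\epsilon u)^{-2\alpha}\cosh^2\theta$. The solution \eqref{brane} becomes
\begin{equation}\label{kasner}
\frac{ds^2}{\alpha'}=\mu^2u^{\alpha-\delta}(-dt^2+d\vec x^{\,2})
+\Lambda^2u^{1-\alpha-\delta}\big(u^2du^2+d\vec\zeta^{\,2}\big),\qquad
e^{\phi}=g_s\,\epsilon^{-2\delta}u^{-2\delta}.
\end{equation}
The flux $e^\phi F_{[5]}/g_s$ is of order $\epsilon^{2\alpha}$ in string units and drops out. The metric is finite in
string units. Its curvature is of order $\Lambda^{-2}u^{\alpha+\delta-5}$, which is small at $u\gtrsim1$ when
$\Lambda\gg1$. The string coupling stays equal to $g_s$ for $\delta=0$ and tends to zero for $\delta<0$.

The metric \eqref{kasner} is of Kasner type, as is familiar near the singularities of such branes (see e.g.\
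\cite{MRS}). A scaled neighbourhood of the singularity was also the candidate throat considered in
\cite{BMO}. The existence of this limiting metric does not by itself mean decoupling, since the same scaling
can be made for $0<\alpha<1/2$. The new point is that for $\alpha>1/2$ it holds gravitons. Indeed, \eqref{wave}
becomes
\begin{equation}\label{kwave}
-(u\partial_u)^2\chi+k^2u^4\chi=M^2u^{5-2\alpha}\chi,\qquad M=\frac{\Lambda m}{\mu},
\end{equation}
where $m$ is now the physical mass. The potential $k^2u^{2\alpha-1}$ rises without bound precisely when $\alpha>1/2$.

We finally show that in both limits the throat modes are stationary states of the asymptotically flat
geometry. Both throat operators have the form $H_{\rm th}=b_{\rm th}^{-2}(-\partial_\xi^2+\kappa_{\rm th}^2)$. They arise
from $AH$, with $H$ in units $\rho_0=1$, where
\begin{align}
A&=\sigma,& b_{\rm th}^2&=\rho^2G^{-\frac34}\frac{\sinh\alpha y}{\alpha},&\kappa_{\rm th}^2&=\kappa^2
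&&(\sigma\to\infty;\ \alpha,\ell\ \text{fixed}),\nonumber\\
A&=\epsilon^{5-2\alpha}\cosh^2\theta,& b_{\rm th}^2&=u^{5-2\alpha},&\kappa_{\rm th}^2&=k^2u^4
&&(\text{the limit \eqref{newlimit}}).
\end{align}
In the second line $\xi$ has been shifted to $\ln u$. In each case the physical time unit $A^{1/2}\rho_0$ stays finite.
The end $\xi\to-\infty$ is of limit circle type, and $\kappa_{\rm th}^2/b_{\rm th}^2\to\infty$ as $\xi\to+\infty$. So $H_{\rm th}$
has purely discrete spectrum \cite{Weid}, and its eigenvalues are strictly positive because $\kappa_{\rm th}^2>0$.

Take an eigenfunction with eigenvalue $M^2$, cut it off smoothly in $[\xi_c-1,\xi_c]$, and call the result $f$.
The eigenfunction and its derivative decay like $\rho^{-\nu}$ in the first case, where $b_{\rm th}^{-1}=O(\rho)$, and
faster than any power of $u$ in the second. Hence $\|(H_{\rm th}-M^2)f\|\to0$ as $\xi_c\to\infty$. We also have the
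identity
\begin{equation}
(AH-M^2)f=\frac{A}{b^2}\Big[b_{\rm th}^2(H_{\rm th}-M^2)f+(\kappa^2-\kappa_{\rm th}^2)f
+M^2\Big(b_{\rm th}^2-\frac{b^2}{A}\Big)f\Big].
\end{equation}
In either limit $b^2/(Ab_{\rm th}^2)$ and $\kappa^2/\kappa_{\rm th}^2$ tend to $1$ uniformly on $(-\infty,\xi_c]$. On this
half line $f$ is bounded, and $b_{\rm th}$ and $\kappa_{\rm th}^2/b_{\rm th}$ are square integrable in $\xi$. So at fixed $\xi_c$
the last two terms tend to zero in norm, relative to $\|f\|$. Letting $\xi_c$ grow slowly enough, we obtain
$\|(AH-M^2)f\|/\|f\|\to0$. By \eqref{quasi}, applied to $AH$, the packet $f$ evolves in the full geometry by a pure
phase over any fixed physical time, up to an error that vanishes in the limit. Thus no normal mode of either
throat leaks out, and none of this requires a charge in the case of \eqref{kasner}.

Rescaling $u$ in \eqref{kwave} shows that the masses in the new throat are
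$m_j=(\mu/\Lambda)\,k^{(5-2\alpha)/4}M_j(\alpha)$, where $M_j^2$ are the eigenvalues at $k=1$. For $\alpha=3/2$,
$\delta=-1/2$, eq.~\eqref{kwave} is the radial equation of a two-dimensional oscillator, and
\begin{equation}
m_j^2=\frac{2k\mu^2}{\Lambda^2}(2j+1),\qquad \chi_j=e^{-ku^2/2}L_j(ku^2),\qquad j=0,1,2,\dots,
\end{equation}
with $L_j$ the Laguerre polynomials. The gap closes as $k\to0$, in agreement with the absence of decoupling at
bounded $\ell$.

\medskip
To conclude, we have determined when gravitons decouple on the non-susy D3 brane, without assuming a large
charge. At bounded angular momentum the large charge limit of \cite{NR} is the only possibility. At large
angular momentum there is decoupling for every charge when $|\delta|<3/2$, with the throat \eqref{kasner}. When
$|\delta|\ge3/2$ it occurs above the critical curve \eqref{sigmac} and fails below it. We have not decided the large
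$\ell$ behaviour on the curve itself, which contains the single chargeless solution with $|\delta|=3/2$.

As in the Constable-Myers background \cite{CM}, the graviton wave functions reach the singularity, so our
results depend on the finite energy boundary condition imposed there. They say nothing about degrees of
freedom inside a stringy core, or about stability under other perturbations. We have also not identified a
field theory dual to \eqref{kasner}. If one exists, the scaling \eqref{newlimit} suggests that it describes a
sector of large $SO(6)$ charge, and it would be interesting to find it.

\begin{thebibliography}{99}
\bibitem{Mal} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998), hep-th/9711200.
\bibitem{ZZ} B.~Zhou and C.-J.~Zhu, hep-th/9905146; J.~X.~Lu and S.~Roy, hep-th/0408242.
\bibitem{NR} K.~Nayek and S.~Roy, ``Decoupling limit and throat geometry of non-susy D3 brane,''
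arXiv:1608.05036.
\bibitem{CM} N.~R.~Constable and R.~C.~Myers, ``Exotic scalar states in the AdS/CFT correspondence,''
hep-th/9905081.
\bibitem{Appl} S.~Chakraborty, K.~Nayek and S.~Roy, ``Wilson loop calculation in QGP using
non-supersymmetric AdS/CFT,'' arXiv:1710.08631; see also arXiv:1809.00851 and arXiv:2206.14021.
\bibitem{NR15} K.~Nayek and S.~Roy, ``Decoupling of gravity on non-susy D$p$ branes,'' arXiv:1506.08583.
\bibitem{Evid} ``Evidence for non-supersymmetric AdS/CFT,'' arXiv:1705.00329.
\bibitem{BMO} P.~Brax, G.~Mandal and Y.~Oz, ``Supergravity description of non-BPS branes,''
hep-th/0005242, Sec.~3.3.
\bibitem{GO} D.~Gl\"uck and Y.~Oz, ``Relating Schwarzschild black holes to branes-antibranes,''
hep-th/0612205, Appendix~C.
\bibitem{BE} C.~Bachas and J.~Estes, ``Spin-2 spectrum of defect theories,'' arXiv:1103.2800.
\bibitem{IH} A.~Ishibashi and A.~Hosoya, ``Who's afraid of naked singularities? Probing timelike
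singularities with finite energy waves,'' Phys.\ Rev.\ D {\bf 60}, 104028 (1999).
\bibitem{Dwell} F.~T.~Smith, Phys.\ Rev.\ {\bf 118}, 349 (1960); T.~Kato, Math.\ Ann.\ {\bf 162}, 258 (1966).
\bibitem{Weid} J.~Weidmann, {\em Spectral Theory of Ordinary Differential Operators}, Lecture Notes in
Mathematics 1258 (Springer, 1987).
\bibitem{Olver} F.~W.~J.~Olver, {\em Asymptotics and Special Functions} (Academic Press, 1974), Ch.~6.
\bibitem{Kleb} I.~R.~Klebanov, Nucl.\ Phys.\ B {\bf 496}, 231 (1997), hep-th/9702076.
\bibitem{HHN} B.~v.~Harling, A.~Hebecker and T.~Noguchi, ``Energy transfer between throats from a 10d
perspective,'' arXiv:0705.3648, Sec.~3.1.
\bibitem{Keir} G.~Holzegel and J.~Smulevici, Anal.\ PDE {\bf 7}, 1057 (2014); J.~Keir, arXiv:1404.7036.
\bibitem{Mor} C.~S.~Morawetz, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 306}, 291 (1968).
\bibitem{JNW} K.~S.~Virbhadra and G.~F.~R.~Ellis, Phys.\ Rev.\ D {\bf 65}, 103004 (2002);
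A.~Chowdhury and N.~Banerjee, ``Echoes from a singularity,'' Phys.\ Rev.\ D {\bf 102}, 124051 (2020).
\bibitem{MRS} J.~Mourad, S.~Raucci and A.~Sagnotti, ``Brane-like solutions and other non-supersymmetric
vacua,'' arXiv:2406.14926.
\end{thebibliography}

\end{document}
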